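\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lines at infinity of shrinking solitons with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a complete shrinking soliton with $Rc\geq 0$ splits off $\RR^{k}$ exactly when a tangent cone at infinity does. The dimension is arbitrary, and no curvature bound or regularity of the cone is assumed. The proof shows that under a Ricci flow with $Rc\geq0$ lines propagate backward from the singular time, even if the flow collapses. We also prove a sharp asymptotic distance inequality on every shrinking soliton, with equality only for those that split, and a handle decomposition theorem when $Rc\geq0$.
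\end{abstract}

\section{Introduction}

Shrinking solitons model the Type I singularities of the Ricci flow, and one expects a sign on their curvature to force a product structure. Naber \cite{N} classified the noncompact four dimensional ones with bounded nonnegative curvature operator, and treated dimension three under bounded curvature and $Rc\geq0$. In higher dimensions it is unknown whether a noncompact shrinking soliton with $Rc\geq 0$ must split off a line, and even whether one with $Rc>0$ exists; see \cite[Questions 1.1 and 1.2]{SX}. Splitting is known under nonnegative sectional curvature \cite{MW17}, under nonnegative second intermediate Ricci curvature \cite{LN,SX}, and for K\"ahler metrics \cite{XZ}. Each of these results restricts the curvature tensor beyond its trace. In this paper we assume nothing pointwise except $Rc\geq0$, and show that splitting is decided by the large scale metric geometry alone.

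\begin{definition}
A \emph{shrinking soliton} $(M^n,g,f)$ is a complete connected Riemannian manifold with a smooth function $f$ such that
\[
Rc+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f .
\]
The second equation only fixes the additive constant in $f$. If $M$ is noncompact, its \emph{aperture} is
\[
\alpha(M)=\limsup_{r\to\infty}\ \frac1r\max\{d(q,q'):d(o,q)=d(o,q')=r\}\in[0,2].
\]
This number does not depend on $o\in M$.
\end{definition}

\begin{mtheorem}
Let $(M,g,f)$ be a noncompact shrinking soliton with $Rc\geq0$. Then $M$ splits off a line if and only if $\alpha(M)=2$. Consequently, if $M=\RR^k\times M'$ with $k$ maximal, then every tangent cone of $M$ at infinity has the form $\RR^k\times Z$, where $Z$ contains no line.
\end{mtheorem}

\begin{remark}
Neither hypothesis can be dropped. The Taub--NUT metric is Ricci flat and irreducible, and its tangent cone at infinity is $\RR^3$. The shrinking soliton of \cite{BCCD} is asymptotic to $S^2\times\RR^2$ and does not split.
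\end{remark}

\begin{remark}
The Main Theorem falls short of answering the questions in \cite{SX}. It reduces the splitting problem to finding a line in a tangent cone at infinity. It does not exclude a soliton with $Rc>0$ whose tangent cone is, for example, a ray.
\end{remark}

\begin{cor}\label{harmonic}
On a shrinking soliton with $Rc\geq0$, every harmonic function of at most linear growth has parallel gradient.
\end{cor}

The mechanism behind the Main Theorem is not special to solitons. Along a Ricci flow on $(-T,0)$ with $Rc\geq0$, the distances $d_t$ decrease to a pseudodistance $d_0$. Its metric quotient may have smaller dimension than $M$.

\begin{thm}\label{flow}
Let $(M,g(t))$, $t\in(-T,0)$, be a complete connected Ricci flow with $Rc\geq0$. Assume that $d_0$-bounded sets are relatively compact in $M$. If the metric quotient of $(M,d_0)$ contains a line, then every $(M,g(t))$ splits off a line.
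\end{thm}

\begin{remark}
If the flow extends smoothly to $t=0$ with bounded curvature, one can instead use Kotschwar's work on holonomy \cite{K}. Here there need not be any metric tensor at the final time.
\end{remark}

Naber's Type I blow ups \cite[Theorem 1.4]{N} now inherit the lines of the limit space.

\begin{cor}\label{typeI}
Let $(M,g(t))$, $t\in[0,T)$, be a closed Ricci flow with $|Rm|\leq C/(T-t)$ and $Rc\geq-K$. Let $X$ be the metric quotient of $(M,\lim_{t\to T}d_t)$, and let $x\in M$. If every tangent cone of $X$ at the image of $x$ splits off $\RR^k$, then so does every Type I blow up at $x$. If every such cone equals $\RR^k$, then every Type I blow up at $x$ is the product of $\RR^k$ and a compact shrinking soliton.
\end{cor}

Without any curvature assumption, a line can still be detected at infinity, provided distances are measured up to $o(1)$.

\begin{thm}\label{distance}
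Every noncompact shrinking soliton satisfies
\[
\liminf_{y,y'\to\infty}\Big(2\sqrt{f(y)}+2\sqrt{f(y')}-d(y,y')\Big)\geq0 .
\]
Equality holds if and only if $M$ splits off a line.
\end{thm}

\begin{remark}
The estimates of Cao and Zhou \cite{CZ} bound the left side below by a negative constant. Munteanu and Wang \cite{MW14} used Busemann functions to split manifolds with $Rc+\nabla^2f\geq\frac12g$ and two ends, under an upper bound for $f$. The last step of our proof follows this type of argument, but no line is assumed to exist.
\end{remark}

The final theorem restricts the topology whatever the tangent cone is. For related vanishing theorems see \cite{He}.

\begin{thm}\label{handles}
Let $(M^n,g,f)$ be a shrinking soliton with $Rc\geq0$ and $R\leq m/2$, for an integer $1\leq m\leq n$. Then either $R\equiv m/2$, or $M$ is the interior of a compact manifold built from handles of index at most $m-1$.
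\end{thm}

The paper is organized as follows. Section 2 contains the main estimate, which comes from applying Perelman's minimum principle to a weighted sum of three reduced length functions. Section 3 deduces the Main Theorem, Theorem \ref{flow} and the corollaries. Sections 4 and 5 prove Theorems \ref{distance} and \ref{handles}.

We use the following standard facts about shrinking solitons. One has $R\geq0$ \cite{Ch}, so $2\sqrt f$ is $1$-Lipschitz, and $\nabla R=2Rc(\nabla f)$. The function $2\sqrt f-d(o,\cdot)$ is bounded, and balls have at most Euclidean volume growth \cite{CZ}. In particular $f$ is proper and $\nabla f$ is complete.

\section{Sums of Reduced Length Functions}

In this section $(M^n,g(t))$, $t\in[t_0-1,t_0]$, is a complete connected Ricci flow with $Rc\geq0$. Thus $R\geq0$ and $g(t)$ is nonincreasing in $t$. For $y\in M$ and $0<\tau\leq1$ put
\begin{equation}\label{Lbar}
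\bar L_y(x,\tau)=\inf_\gamma\ \sqrt\tau\int_0^{\sqrt\tau}\Big(|\gamma'(s)|^2_{g(t_0-s^2)}+4s^2R(\gamma(s),t_0-s^2)\Big)\,ds ,
\end{equation}
where $\gamma(0)=y$ and $\gamma(\sqrt\tau)=x$. This is $4\tau$ times Perelman's reduced length from $(y,t_0)$, written in the parameter $s$.

By the Cauchy--Schwarz inequality, the square root of the expression in \eqref{Lbar} is at least the $g(t_0)$-length of $\gamma$. Hence
\begin{equation}\label{lower}
\bar L_y(x,\tau)\geq d_{t_0}(x,y)^2 ,
\end{equation}
and minimizing sequences stay in a compact set. So minimizers exist, and the usual local theory applies without a global curvature bound. In particular $\bar L_y$ is continuous. Testing with a $g(t_0)$-geodesic shows that it extends continuously to $\tau=0$ as $d_{t_0}(\cdot,y)^2$.

We use Perelman's inequality \cite[(7.15)]{P}, for which see also \cite{MT}:
\begin{equation}\label{perelman}
(\partial_\tau+\triangle_{g(t_0-\tau)})\bar L_y\leq2n .
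\end{equation}
It holds in the barrier sense. That is, at each point with $\tau>0$ and for each $\eta>0$, some smooth local function touches $\bar L_y$ from above and satisfies \eqref{perelman} at that point up to an error $\eta$.

For a single base point the next lemma is Perelman's argument.

\begin{lem}\label{minimum}
Let $p,y_1,\dots,y_N\in M$ and $a_1,\dots,a_N>0$. Then there is $x\in M$ with
\[
\sum_ia_i\bar L_{y_i}(x,1)\leq\sum_ia_i\big(d_{t_0}(p,y_i)^2+2n\big).
\]
\end{lem}

\begin{proof}
Let $U=\sum a_i(\bar L_{y_i}-2n\tau)$. By \eqref{lower}, $U(\cdot,\tau)$ is proper, uniformly in $\tau$. So $\mu(\tau)=\min_MU(\cdot,\tau)$ is continuous on $[0,1]$.

Fix $0<\tau<1$, a minimum point $x$ of $U(\cdot,\tau)$, and $\eta>0$. Adding barriers gives a smooth $\phi$ touching $U$ from above at $(x,\tau)$, with $(\partial_\tau+\triangle)\phi\leq\eta$ there. Since $\phi(\cdot,\tau)$ has a local minimum at $x$, we get $\partial_\tau\phi(x,\tau)\leq\eta$. Thus the upper right derivative of $\mu$ is nonpositive, and $\mu(1)\leq\mu(0)\leq U(p,0)$.
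\end{proof}

Denote the excess by $e_t(x;y,y')=d_t(x,y)+d_t(x,y')-d_t(y,y')$. The following estimate carries an almost straight configuration backward in time. Its constants do not depend on the curvature.

\begin{prop}\label{key}
Let $p,y^+,y^-\in M$ with $\ell^\pm=d_{t_0}(p,y^\pm)>0$, let $0<\theta<1$, and set
\[
\eps=e_{t_0}(p;y^+,y^-)+\frac1{\ell^+}+\frac1{\ell^-}.
\]
Then there are $x,z^+,z^-\in M$ such that, for all $t\in[t_0-\theta^2,t_0]$,
\begin{enumerate}
\item $\bar L_p(x,1)\leq3n$,
\item $e_t(x;z^+,z^-)\leq3n\eps$,
\item $d_t(x,z^\pm)\geq(1-\sqrt\theta)(\ell^\pm-\sqrt{3n})-3n\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{minimum} to the base points $y^+,y^-,p$ with weights $\frac1{2\ell^+},\frac1{2\ell^-},\eps$. Write $\Lambda^\pm=\bar L_{y^\pm}(x,1)^{1/2}$ and $D=d_{t_0}(y^+,y^-)$. We obtain
\[
\frac{(\Lambda^+)^2}{2\ell^+}+\frac{(\Lambda^-)^2}{2\ell^-}+\eps\bar L_p(x,1)\leq\frac{\ell^++\ell^-}2+\frac n{\ell^+}+\frac n{\ell^-}+2n\eps .
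\]
Now $\Lambda^2/2\ell\geq\Lambda-\ell/2$ and $\ell^++\ell^-=D+e_{t_0}(p;y^+,y^-)$. Therefore
\begin{equation}\label{sum}
\Lambda^++\Lambda^-+\eps\bar L_p(x,1)\leq D+3n\eps .
\end{equation}
By \eqref{lower} we have $\Lambda^\pm\geq d_{t_0}(x,y^\pm)$, and the sum of these two distances is at least $D$. So \eqref{sum} gives (1), and also
\begin{equation}\label{close}
\ell^\pm-\sqrt{3n}\leq d_{t_0}(x,y^\pm)\leq\Lambda^\pm\leq d_{t_0}(x,y^\pm)+3n\eps .
\end{equation}

Let $\gamma^\pm:[0,1]\to M$ minimize \eqref{Lbar} from $y^\pm$ to $x$, and let $z^\pm=\gamma^\pm(\theta)$. Let $A^\pm$ and $B^\pm$ be the integrals of $|(\gamma^\pm)'(s)|_{g(t_0-s^2)}$ over $[0,\theta]$ and $[\theta,1]$ respectively. The Cauchy--Schwarz inequality gives
\[
A^\pm+B^\pm\leq\Lambda^\pm,\qquad A^\pm\leq\sqrt\theta\,\Lambda^\pm .
\]
For $t\in[t_0-\theta^2,t_0]$, monotonicity of the metric gives
\[
A^\pm\geq d_{t_0}(y^\pm,z^\pm),\qquad B^\pm\geq d_t(z^\pm,x).
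\]
Using \eqref{sum} and the triangle inequality,
\begin{align*}
d_t(x,z^+)+d_t(x,z^-)&\leq D+3n\eps-d_{t_0}(y^+,z^+)-d_{t_0}(y^-,z^-)\\
&\leq d_{t_0}(z^+,z^-)+3n\eps\ \leq\ d_t(z^+,z^-)+3n\eps .
\end{align*}
This is (2). Finally
\[
d_t(x,z^\pm)\geq d_{t_0}(x,y^\pm)-A^\pm\geq(1-\sqrt\theta)\Lambda^\pm-3n\eps ,
\]
and (3) follows from \eqref{close}.
\end{proof}

\section{Splitting from the Singular Time}

\begin{lem}\label{line}
Let $(M,g)$ be complete with $Rc\geq0$. Suppose the points $x_j$ stay in a compact set, $d(x_j,z_j^\pm)\to\infty$, and $e(x_j;z_j^+,z_j^-)\to0$. Then $M$ splits off a line.
\end{lem}

\begin{proof}
Along a subsequence, minimizing segments from $x_j$ to $z_j^\pm$ converge to rays $\sigma^\pm$ with a common origin. The excess does not increase when $z_j^\pm$ are replaced by points of these segments. Hence $d(\sigma^+(r),\sigma^-(r))=2r$ for all $r$, and the two rays form a line. The Cheeger--Gromoll theorem \cite{CG} applies.
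\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Fix $t\in(-T,0)$. After rescaling we may assume $-T<-1<t$. Choose $\theta<1$ with $\theta^2>|t|$.

Lift points of the line to get $p,y_j^\pm\in M$ with $d_0(p,y_j^\pm)=j$ and $d_0(y_j^+,y_j^-)=2j$. Choose $t_j\to0$ so fast that $e_{t_j}(p;y_j^+,y_j^-)\to0$. For large $j$, Proposition \ref{key} applies with $t_0=t_j$. The resulting points $x_j,z_j^\pm$ satisfy $d_t(x_j,z_j^\pm)\to\infty$ and $e_t(x_j;z_j^+,z_j^-)\to0$. By (1) and \eqref{lower},
\[
d_0(p,x_j)\leq d_{t_j}(p,x_j)\leq\sqrt{3n},
\]
so the $x_j$ stay in a compact set. Now apply Lemma \ref{line}.
\end{proof}

On a soliton, the function $f$ replaces the properness assumption on $d_0$. For $t<0$ let $\phi_t$ be generated by $|t|^{-1}\nabla f$, with $\phi_{-1}=id$. The associated Ricci flow is $g(t)=|t|\phi_t^*g$, and $f_t=f\circ\phi_t$ satisfies
\begin{equation}\label{ft}
\partial_tf_t=|\nabla f_t|^2,\qquad R+|\nabla f_t|^2=\frac{f_t}{|t|}.
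\end{equation}
Let $o$ be a minimum point of $f$. It is fixed by every $\phi_t$.

\begin{lem}\label{compact}
There is a compact set containing every $x$ for which $\bar L_o(x,1)\leq3n$ for some base time $t_0\in[-1,0)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a minimizer from $o$ to $x$. Put $t=t_0-s^2$ and $w(s)=|t|f_t(\gamma(s))$. By \eqref{ft} and the Cauchy--Schwarz inequality,
\begin{align*}
w'=|t|\big(2sR+\langle\nabla f_t,\gamma'\rangle\big)
&\leq|t|\sqrt{R+|\nabla f_t|^2}\,\sqrt{4s^2R+|\gamma'|^2}\\
&=\sqrt w\,\sqrt{4s^2R+|\gamma'|^2}.
\end{align*}
Hence $2\sqrt{w(1)}\leq2\sqrt{f(o)}+\sqrt{3n}$. This bounds $f(\phi_{t_0-1}(x))$. The claim follows, since $f$ is proper and $t_0-1\in[-2,-1]$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $M$ splits off a line then clearly $\alpha(M)=2$. Conversely, suppose there are $r_j\to\infty$ and points $q_j^\pm$ with
\[
d(o,q_j^\pm)=r_j,\qquad d(q_j^+,q_j^-)=(2-\delta_j)r_j,\qquad\delta_j\to0 .
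\]
Choose $\ell_j\to\infty$ so slowly that $\ell_j/r_j\to0$ and $\delta_j\ell_j\to0$. Set
\[
t_j=-(\ell_j/r_j)^2,\qquad y_j^\pm=\phi_{t_j}^{-1}(q_j^\pm).
\]
Then $d_{t_j}(o,y_j^\pm)=\ell_j$ and $e_{t_j}(o;y_j^+,y_j^-)=\delta_j\ell_j$.

Apply Proposition \ref{key} with $t_0=t_j$, $p=o$ and $\theta=\frac12$. Here $\eps=\delta_j\ell_j+2/\ell_j\to0$. The points $x_j$ stay in a compact set by Lemma \ref{compact}. By Lemma \ref{line}, the metric $g(-\frac14)$ splits off a line, and therefore so does $g$.

Now write $M=\RR^k\times M'$ with $k$ maximal. By the soliton equation, $f$ is the sum of a quadratic function on $\RR^k$ and a soliton function on $M'$. Every tangent cone of $M$ at infinity is $\RR^k\times Z$, with $Z$ a tangent cone of $M'$ at infinity. If $Z$ contained a line, it would contain one through its base point, by the splitting theorem for Ricci limit spaces \cite{CC}. Then $M'$ would be noncompact with $\alpha(M')=2$. So $M'$ would split, contradicting the choice of $k$.
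\end{proof}

A line in a metric product projects to a line or a point in each factor. So if $Z$ contains no line, then $\RR^k\times Z$ does not split off $\RR^{k+1}$, and it is a Euclidean space only when $Z$ is a point.

\begin{proof}[Proof of Corollary \ref{harmonic}]
We may assume $M$ is noncompact. By \cite{CCM}, if $Rc\geq0$ and the harmonic functions of at most linear growth form a space of dimension $j+1$, then every tangent cone at infinity splits off $\RR^j$. By the Main Theorem $j\leq k$. Thus the affine functions on $\RR^k$ exhaust this space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{typeI}]
Put $\tau=T-t$. The limit $d_T$ exists because $e^{-2Kt}g(t)$ is nonincreasing. Hamilton's distance distortion estimate \cite[Theorem 17.2]{H} and the Type I bound give
\begin{equation}\label{distortion}
d_t-C'\sqrt\tau\leq d_T\leq e^{K\tau}d_t .
\end{equation}
Let $N$ be a pointed limit of $(M,\tau_i^{-1}g(t_i),x)$. It is a shrinking soliton by \cite[Theorem 1.4]{N}, and it has $Rc\geq0$.

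After rescaling, the additive error in \eqref{distortion} is bounded, so it disappears when $N$ is blown down. By a diagonal argument, every tangent cone of $N$ at infinity is thus a tangent cone of $X$ at the image of $x$. If $N$ is compact this cone is a point and there is nothing to prove. Otherwise both assertions follow from the Main Theorem, since $N'$ is compact when its tangent cone at infinity is a point.
\end{proof}

\section{Distances at Infinity on an Arbitrary Soliton}

No sign is assumed on the curvature in this section. Write $\triangle_f=\triangle-\nabla_{\nabla f}$ and
\[
B_y=2\sqrt{f(y)}-d(\cdot,y).
\]
These functions are $1$-Lipschitz and locally bounded, uniformly in $y$.

\begin{lem}\label{busemann}
If $y_j\to\infty$ and $B_{y_j}\to B$ locally uniformly, then $\triangle_fB+\frac12B\geq0$ as a distribution.
\end{lem}

\begin{proof}
Let $x$ range over a fixed compact set, and let $y$ be far away. Put $b=2\sqrt{f(y)}$, $\ell=d(x,y)$ and $\delta=1/b$. Let $\gamma$ be a unit speed minimizing geodesic from $y$ to $x$, and let $F=f\circ\gamma$. Then $Rc(\gamma',\gamma')=\frac12-F''$. Define a $C^1$ function on $[0,\ell]$ by
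\[
\psi(u)=\frac1{2\ell-\delta}\begin{cases}u^2/\delta,&0\leq u\leq\delta,\\ 2u-\delta,&\delta\leq u\leq\ell .\end{cases}
\]
Apply the second variation formula to parallel normal fields multiplied by $\sqrt\psi$. In the barrier sense at $x$, it gives
\[
\triangle_fd(\cdot,y)\leq(n-1)\int_0^\ell\big((\sqrt\psi)'\big)^2-\frac12\int_0^\ell\psi+\int_0^\ell\psi F''-F'(\ell).
\]
Direct computation shows
\[
\int_0^\ell\big((\sqrt\psi)'\big)^2\leq\frac{1+\frac12\log(2\ell/\delta)}{2\ell-\delta},\qquad
\int_0^\ell\psi\geq\frac{\ell(\ell-\delta)}{2\ell-\delta}.
\]
We have $F\geq0$, and $4F\leq(b+\delta)^2$ on $[0,\delta]$. So two integrations by parts give
\[
\int_0^\ell\psi F''-F'(\ell)=\frac2{2\ell-\delta}\Big(\frac1\delta\int_0^\delta F-F(\ell)\Big)\leq\frac{(b+\delta)^2}{2(2\ell-\delta)} .
\]
Since $b-\ell=B_y(x)$ is bounded, we conclude that
\[
\triangle_fd(\cdot,y)\leq\tfrac12B_y+O(b^{-1}\log b),
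\]
uniformly on the compact set. This barrier inequality also holds for distributions, and it passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance}]
Let $B$ be as in Lemma \ref{busemann}. Test the inequality against $\chi_re^{-f}$, where $\chi_r$ are Lipschitz cutoff functions increasing to $1$ with $|\nabla\chi_r|\leq1/r$. Since $|\nabla B|\leq1$ and $(1+|B|)e^{-f}$ is integrable, we get
\begin{equation}\label{mean}
\int_MBe^{-f}dv_g\geq0 .
\end{equation}
If equality holds, then the nonnegative measure $\triangle_fB+\frac12B$ vanishes.

Suppose $y_j^\pm\to\infty$ and
\[
D_j=2\sqrt{f(y_j^+)}+2\sqrt{f(y_j^-)}-d(y_j^+,y_j^-)\to D\leq0 .
\]
Pass to a subsequence with $B_{y_j^\pm}\to B^\pm$. The triangle inequality gives $B^++B^-\leq D$. By \eqref{mean}, $D=0$ and both $B^\pm$ have weighted mean zero. This proves the inequality in the theorem.

It also shows that $B=B^+$ is a smooth solution of $\triangle_fB=-\frac12B$. From each point, segments to $y_j^+$ subconverge to a ray along which $B$ grows at unit rate. Hence $|\nabla B|\equiv1$. The Bochner formula now reads
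\[
0=\tfrac12\triangle_f|\nabla B|^2=|\nabla^2B|^2+\langle\nabla B,\nabla\triangle_fB\rangle+\tfrac12|\nabla B|^2=|\nabla^2B|^2 ,
\]
and $M$ splits. Conversely, on $\RR\times M'$ with $f=\frac14u^2+f'$, the points $(\pm j,o')$ give $D_j\to0$.
\end{proof}

\section{Solitons with an Upper Scalar Curvature Bound}

We prove Theorem \ref{handles}. Its hypotheses make $f$ weakly $m$-convex in the sense of Sha \cite{S} and Wu \cite{W}, and the work lies in the case of equality. We use that $g$ and $f$ are real analytic in harmonic coordinates \cite{I}.

For every tangent $m$-plane $P$,
\begin{equation}\label{convex}
\tr_P\nabla^2f=\frac m2-\tr_PRc\geq\frac m2-R\geq0 .
\end{equation}
At a critical point $f=R\leq m/2$, so the critical set is compact. Let $C$ be the compact set of critical points at which $\nabla^2f$ is nonpositive on some $m$-plane $P$. At $x\in C$ equality holds throughout \eqref{convex}. Thus $f=R=m/2$ there, and $Rc$ annihilates $P^\perp$. It follows that $\nabla^2f$ is one half of the projection onto $P^\perp$. In particular $P=P_x=\ker\nabla^2f$ is unique and continuous on $C$.

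\begin{lem}\label{perturb}
If $R\not\equiv m/2$, there is $\psi\in C_c^\infty(M)$ with $\tr_{P_x}\nabla^2\psi>0$ for all $x\in C$.
\end{lem}

\begin{proof}
Suppose there is no such $\psi$. By the Hahn--Banach theorem, some probability measure $\mu$ on $C$ satisfies
\begin{equation}\label{measure}
\int_C\tr_{P_x}\nabla^2\psi\,d\mu=0\qquad\text{for all }\psi\in C_c^\infty(M).
\end{equation}
Take $x_0\in\operatorname{supp}\mu$, and analytic coordinates $(w,y)\in\RR^m\times\RR^{n-m}$ in which the $\partial_w$ span $P_{x_0}$. In a small chart, $W=\{\partial_yf=0\}$ is a connected analytic $m$-manifold which is a graph over $w$. It contains the points of $C$ in the chart, and $T_xW=P_x$ at those points.

We claim that $\varphi=(f-m/2)|_W$ vanishes identically. If not, let $q\geq1$ be its least order of vanishing on $W\cap\operatorname{supp}\mu$, attained at $x_1$. Some derivative $h$ of $\varphi$ of order $q-1$ then vanishes on $W\cap\operatorname{supp}\mu$ and has $dh(x_1)\neq0$. Extend $h$ to the chart, and let $\chi\geq0$ be supported in the chart with $\chi(x_1)>0$. On $\operatorname{supp}\mu$,
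\[
\tr_{P_x}\nabla^2(\chi h^2)=2\chi\,\big|dh|_{P_x}\big|^2 .
\]
This is nonnegative, and positive at $x_1$, which contradicts \eqref{measure}.

So $W$ is a manifold of local minima of $f$, nondegenerate in the normal directions. The flow of $-\nabla f$ from any point near $x_0$ therefore converges to a point of $W$, where $R=f=m/2$. Since $\nabla_{\nabla f}R=2Rc(\nabla f,\nabla f)\geq0$, we get $R\geq m/2$ near $x_0$. Hence $R=m/2$ on an open set. By analyticity $R\equiv m/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{handles}]
Assume $R\not\equiv m/2$ and take $\psi$ from Lemma \ref{perturb}. We claim that for small $\eps>0$ the Hessian of $f+\eps\psi$ at a critical point is not nonpositive on any $m$-plane.

Otherwise there are $\eps_i\to0$ and offending pairs $(x_i,P_i)$. They subconverge to $(x,P_x)$ for some $x\in C$. For large $i$, \eqref{convex} then gives
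\[
\tr_{P_i}\nabla^2(f+\eps_i\psi)\geq\eps_i\tr_{P_i}\nabla^2\psi>0,
\]
a contradiction.

The claimed property survives a further $C^2$-small perturbation with fixed compact support. We obtain a proper Morse function, bounded below, with finitely many critical points, all of index at most $m-1$.
\end{proof}

\begin{remark}
If $R$ is constant then $Rc(\nabla f)=0$. So a noncompact shrinking soliton with $Rc>0$ falls under the second alternative. Taken together, the results show that such a soliton has aperture less than $2$, carries no nonconstant harmonic function of linear growth, and has no homology in any degree $m\geq2\sup R$.
\end{remark}

\end{document}
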